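\documentclass[a4paper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Conn}{\operatorname{Conn}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cF}{\mathscr{F}}

\begin{document}
\title{Lie algebroid fibrations along curves and leaves}
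\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Frejlich, a submersion by Lie algebroids has a complete Ehresmann connection exactly when it is locally trivial. We show that it is enough to have triviality along each individual integral curve of a transitive family of vector fields, such as the coordinate lines. No uniformity from one curve to the next is required, and no intransitive family suffices.

We then replace the tangent bundle of the base by an arbitrary Lie algebroid. We prove that an extension has a complete connection as soon as it has one over each leaf. This yields a characterization of Lie algebroid fibrations by leafwise local triviality and a condition on the isotropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Parallel transport turns paths in the base of a submersion into isomorphisms between its fibres, provided that horizontal lifts do not escape to infinity. Connections with this property are called complete. Convex combinations of complete connections need not be complete, so partitions of unity alone do not produce them. Even for ordinary fibre bundles, a correct proof of their existence was given only in 2016, by del Hoyo \cite{dH}.

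Frejlich \cite{Fr} carried that result over to {\bf submersions by Lie algebroids}. These are pairs $\fS=(A,p)$, where $p:\Sigma\to M$ is a surjective submersion, and $A$ is a Lie algebroid on $\Sigma$ for which $p_*\varrho_A:A\to TM$ is fibrewise onto. Any smooth map $f:N\to M$ induces a pullback $f^!\fS$ on $N$; the pullback to a point $x$ is a Lie algebroid $A_x$ on $p^{-1}(x)$. One calls $\fS$ {\bf locally trivial} if each $x$ has a neighborhood $U$ over which $\fS\simeq TU\times A_x$. Theorem C of \cite{Fr} states that this is equivalent to the existence of a complete Ehresmann connection.

The construction in \cite{dH,Fr}, like its recent counterpart for families of source-proper Lie groupoids by Lau and M\u{a}rcu\c{t} \cite{LM}, starts from trivializations over open subsets of $M$. Our first aim is to replace these by one-dimensional data.

\begin{definition}
A submersion by Lie algebroids $\fS$ on $M$ is {\bf trivial along} a smooth curve $c:J\to M$, defined on an open interval, if $c^!\fS$ is locally trivial.
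\end{definition}

Call a family $\cF$ of vector fields, each defined on an open subset of $M$, {\bf transitive} if any two points of $M$ can be joined by finitely many arcs of integral curves of $\cF$, run in either direction.

\begin{theoremA}
Let $\cF$ be a transitive family of vector fields on a connected manifold $M$. A submersion by Lie algebroids on $M$ which is trivial along every integral curve of $\cF$ is locally trivial, and has a complete Ehresmann connection. For every intransitive family $\cF$ this is false.
\end{theoremA}

\noindent This is Theorem \ref{thm:curves} together with Example \ref{ex:sharp}. The trivializations along different curves may be completely unrelated. For instance, a surjective submersion onto $\R^n$ which is a fibre bundle over each line parallel to a coordinate axis is a fibre bundle. To my knowledge, even this case $A=T\Sigma$ is new. Criteria of another kind for ordinary submersions, which compare the topology of neighboring fibres, are due to Meigniez \cite{Me}.

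\vspace{0.1cm}

Our second aim is to replace $TM$ by an arbitrary Lie algebroid $B$ on $M$. The setting is that of Brahic \cite{Br} and Brahic--Zhu \cite{BZ}. By a {\bf $B$-path} we mean a continuous curve $b$ in $B$, over a $C^1$ curve $\gamma$ in $M$, with $\varrho_B(b)=\dot\gamma$.

\begin{definition}\label{def:fib}
An {\bf extension} $\fE$ of $B$ is a fibrewise surjective morphism of Lie algebroids $\Pi:A\to B$ covering a surjective submersion $p:\Sigma\to M$. An {\bf (Ehresmann) connection} is a linear splitting $h:p^*B\to A$ of $\Pi$. It is {\bf complete} if, for every $B$-path $b:[0,1]\to B$ over $\gamma$, the equation
\[
\dot y=\varrho_A\big(h_y(b)\big),\qquad p\circ y=\gamma,
\]
has a solution on $[0,1]$ for every initial value over $\gamma(0)$. An extension with a complete connection is a {\bf fibration}.
\end{definition}

Submersions by Lie algebroids are the extensions of $TM$. For general $B$, fibrations need not be locally trivial: as observed in \cite{BZ}, the fibres are constant along each leaf of $B$, but may change from leaf to leaf. It is therefore natural to consider the restriction $\fE_L$ of $\fE$ over a leaf $L$, and its restriction $\fE_x$ over an isotropy Lie algebra $\g_x=\ker(\varrho_B)_x$. Let us also say that $\fE$ is {\bf path-trivial} if it pulls back to a locally trivial submersion by Lie algebroids along each {\bf integral path} $\beta\circ\gamma$, where $\beta\in\Gamma(B)$ and $\gamma$ is an integral curve of $\varrho_B(\beta)$.

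\begin{theoremB}
For an extension $\fE$ of any Lie algebroid $B$, the following are equivalent:
\begin{enumerate}[i)]
\item $\fE$ is a fibration;
\item $\fE_L$ is a fibration for every leaf $L$ of $B$;
\item $\fE$ is path-trivial, and every leaf contains a point $x$ for which $\fE_x$ is a fibration;
\item for every $x\in M$, $\fE_x$ is a fibration, and $\fE$ is isomorphic to $TU\times\fE_x$ over a neighborhood $U$ of $x$ in its leaf.
\end{enumerate}
\end{theoremB}

\noindent See Theorems \ref{thm:leaves} and \ref{thm:isotropy}. The leaves may be dense or of varying dimension, and there is no condition transverse to them. For $B=TM$ the isotropy vanishes, and i) $\Leftrightarrow$ iv) is the theorem of Frejlich.

The isotropy hypothesis in iii) can often be dropped. Following \cite{Br}, call $\fE$ {\bf clean} if $\Pi$ maps $\ker(\varrho_A)_y$ onto $\g_{p(y)}$ for all $y\in\Sigma$. Extensions of foliations are clean, and so are the projections $p^!B\to B$. Write $\fE^{(k)}$ for the extension $\Pi\circ\pr_1:A\times T\R^k\to B$.

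\begin{theoremC}
An extension which is clean, or whose kernel has zero anchor, is a fibration if and only if it is path-trivial. For an arbitrary path-trivial extension $\fE$, the extension $\fE^{(k)}$ is a fibration whenever $k\geqslant\dim\g_x$ for all $x$.
\end{theoremC}

\noindent See Theorem \ref{thm:stable}. I have not been able to decide whether $k=0$ always suffices. By Theorem B, this is a question about extensions of Lie algebras alone.

The starting point of the proofs is del Hoyo's idea that different connections can be made to prevail at different distances from infinity. We first turn it into a Baire category argument, which meets countably many requirements at once. The main new step, Proposition \ref{pro:slicing}, then handles uncountably many leaves simultaneously.

\vspace{0.2cm}

Here is the plan of the note.

\vspace{0.1cm}

\noindent\underline{Section \ref{sec:ext}} collects what we need about pullbacks and flows, and \underline{Section \ref{sec:generic}} expresses completeness by countably many open conditions.

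\vspace{0.1cm}

\noindent In \underline{Section \ref{sec:leaves}} we show that the existence of complete connections is decided leaf by leaf. Theorem A is deduced from this in \underline{Section \ref{sec:curves}}.

\vspace{0.1cm}

\noindent\underline{Section \ref{sec:isotropy}} deals with the isotropy, and finishes the proofs of Theorems B and C.

\section{Extensions and their pullbacks}\label{sec:ext}

Manifolds are Hausdorff, second countable and without boundary. A section of a Lie algebroid is {\bf complete} if its image under the anchor is a complete vector field. Its flow is then a one-parameter group of automorphisms of the Lie algebroid.

Let $\fE=(\Pi:A\to B)$ be an extension, and let $F:B'\to B$ be a morphism of Lie algebroids covering a map $M'\to M$. The fibre product $B'\times_BA$ is a Lie algebroid on $M'\times_M\Sigma$, and its projection to $B'$ is an extension $F^!\fE$; see \cite{HM,BF}. This {\bf pullback} is functorial in $F$. When $F$ is the differential of a smooth map, it is the pullback of \cite{Fr}.

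The extensions $\fE_L$ and $\fE_x$ are the pullbacks under the inclusions of $B|_L$ and $\g_x$. A smooth $B$-path $b$ on an open interval $J$ is the same as a morphism $TJ\to B$, so $b^!\fE$ is a submersion by Lie algebroids on $J$.

A connection $h$ for $\fE$ induces the connection $b'\mapsto(b',h(Fb'))$ for $F^!\fE$. Since $F$ takes $B'$-paths to $B$-paths, \emph{pullbacks of fibrations are fibrations}. This applies in particular to the product $TN\times\fE:=(\id\times\Pi:TN\times A\to TN\times B)$.

The next lemma is the usual trivialization by a flow; compare \cite{BZ} and \cite[Proposition 1]{Fr}.

\begin{lemma}\label{lem:flow}
Let $\fE$ be an extension of $T\R\times B'$, and let $\fE_0=(\Pi_0:A_0\to B')$ be its pullback to the copy of $B'$ over $0\in\R$. If the section $\bd_s$ of $T\R\times B'$ lifts to a complete section $a\in\Gamma(A)$, then $\fE\simeq T\R\times\fE_0$, by an isomorphism covering the identity of $T\R\times B'$.
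\end{lemma}
\begin{proof}
Let $(\Phi_s,\varphi_s)$ be the flow of $a$. As $a$ is $\Pi$-related to $\bd_s$, the map $\Pi$ intertwines $\Phi_s$ with translation by $s$. Hence
\[
\Psi:T\R\times A_0\longrightarrow A,\qquad \Psi(\lambda\bd_s|_s,c)=\lambda\,a(\varphi_s(y))+\Phi_s(c),\quad c\in(A_0)_y,
\]
is an isomorphism of vector bundles with $\Pi\circ\Psi=\id\times\Pi_0$. It sends $\bd_s$ to $a$, and a section $c$ of $A_0$ to its $\Phi$-invariant extension $\widetilde c$. It preserves anchors, and we have $[a,\widetilde c\,]=0$ and $[\widetilde c_1,\widetilde c_2]=\widetilde{[c_1,c_2]}$. Thus $\Psi$ preserves brackets on a generating set of sections, and is an isomorphism of Lie algebroids.
\end{proof}

In particular, the pullback of a fibration along any smooth $B$-path is trivial. So fibrations are path-trivial.

\begin{remark}
Definition \ref{def:fib} is the definition of completeness in \cite{Br}, with the regularity of paths made explicit. In \cite{BZ} one asks only that complete sections lift to complete sections, so the connections we construct are complete in both senses. The weaker condition still implies path-triviality: cut off $\beta$ to have compact support, and apply Lemma \ref{lem:flow} to the pullback along its integral paths. By Theorem C, the two notions of fibration therefore agree for clean extensions, and in particular for submersions by Lie algebroids.
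\end{remark}

We shall also use the {\bf splitting theorem} \cite{Du,Fe,BLM}. If $\varrho_B$ has rank $r$ at $x$, there is a chart $W\simeq\R^r\times\R^d$ centered at $x$ in which $B|_W\simeq T\R^r\times B'$. Here $B'$ is a Lie algebroid on $\R^d$ whose anchor vanishes at $0$. In particular, $B$ restricts to $T\R^r\times\g_x$ over $\R^r\times\{0\}$.

\section{Completeness and genericity}\label{sec:generic}

Fix an extension $\fE$. Its connections are the sections of an affine bundle over $\Sigma$. With the weak $C^\infty$ topology they form an affine Fr\'echet space $\Conn(\fE)$, which is a Baire space.

Fix also sections $e_1,\dots,e_m$ which span $B$ at every point. Let $\cU$ be the closed unit ball of $L^\infty([0,1];\R^m)$ with the weak-$*$ topology. It is compact and metrizable, and we call its elements {\bf controls}. For $u\in\cU$ and $h\in\Conn(\fE)$, consider the equations
\begin{align}
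\dot x&=\textstyle\sum_iu_i(t)\,Y_i(x), & Y_i&:=\varrho_B(e_i),\label{eq:base}\\
\dot y&=\textstyle\sum_iu_i(t)\,X^h_i(y), & X_i^h&:=\varrho_A(h(e_i)),\label{eq:lift}
\end{align}
on $M$ and on $\Sigma$. Solutions are locally Lipschitz curves which satisfy the equation almost everywhere. They exist for short times and are determined by their initial values. A maximal solution is either defined on $[0,1]$, or it is defined on some $[0,T)$ and eventually leaves every compact set. The map $p$ takes solutions of \eqref{eq:lift} to solutions of \eqref{eq:base}.

For compact sets $P\subset M$ and $Z\subset\Sigma$, let $\Lambda(P,Z)$ be the set of all $(z,u)\in Z\times\cU$ for which the solution of \eqref{eq:base} starting at $p(z)$ exists on $[0,1]$ and lies in $P$. This set does not depend on a connection. Put
\[
\cO(P,Z):=\{h\in\Conn(\fE)\ |\ \text{\eqref{eq:lift} has a solution on $[0,1]$ with $y(0)=z$, for all }(z,u)\in\Lambda(P,Z)\}.
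\]
This set shrinks when $P$ or $Z$ grows.

\begin{definition}
A compact set $P\subset M$ is {\bf tame} if $\cO(P,Z)\neq\varnothing$ for every compact $Z\subset\Sigma$. A family $(P_j)$ of compact subsets of $M$ is {\bf sufficient} if, for every solution $x:[0,T]\to M$ of \eqref{eq:base} with $0<T\leqslant1$, there are $s<T$ and $j$ such that $x([s,T])\subset P_j$.
\end{definition}

For example, compact sets whose interiors cover $M$ form a sufficient family. The following continuity property is standard in control theory; see \cite{So}.

\begin{lemma}\label{lem:cont}
The triples $(h,z,u)$ for which \eqref{eq:lift} has a solution on $[0,1]$ starting at $z$ form an open subset of $\Conn(\fE)\times\Sigma\times\cU$. On this subset the solution depends continuously on $(h,z,u)$, in the uniform topology. Moreover, each $\Lambda(P,Z)$ is compact.
\end{lemma}
\begin{proof}
Let $(h_n,z_n,u_n)\to(h,z,u)$, and multiply the vector fields in \eqref{eq:lift} by a function $\chi\in C^\infty_c(\Sigma)$. The solutions $y_n$ of the modified equations exist on $[0,1]$, lie in a fixed compact set, and are uniformly Lipschitz. Any uniform limit $y$ of a subsequence satisfies
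\[
f(y(t))=f(z)+\sum_i\int_0^tu_i(\sigma)\,(\chi X_i^hf)(y(\sigma))\,d\sigma,\qquad f\in C^\infty(\Sigma),
\]
because the integrals for $y_n$ pair a weak-$*$ convergent sequence with a uniformly convergent one. By the Arzel\`a--Ascoli theorem and uniqueness, $y_n$ converges uniformly to the modified solution for $(h,z,u)$.

If the original solution for $(h,z,u)$ exists on $[0,1]$, take $\chi=1$ near its image. Then $y_n$ solves the original equation for large $n$, which proves the first two claims. The same argument for \eqref{eq:base}, with a cut-off equal to $1$ on $P$, shows that $\Lambda(P,Z)$ is closed in $Z\times\cU$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $h$ be a connection.
\begin{enumerate}[a)]
\item If $h$ is complete, then $h\in\cO(P,Z)$ for all compact $P$ and $Z$.
\item If $(P_j)$ is sufficient, and $h\in\cO(P_j,Z)$ for all $j$ and $Z$, then $h$ is complete.
\end{enumerate}
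\end{lemma}
\begin{proof}
a) We must pass from continuous controls to measurable ones. We do so by backward approximation, as in \cite{ISW}. Suppose that $x$ solves \eqref{eq:base} on $[0,1]$ for some $u\in\cU$, and that a solution $y$ of \eqref{eq:lift} over $x$ has maximal domain $[0,T)$. Fix complete Riemannian metrics on $M$ and $\Sigma$, and times $0=t_0<t_1<\cdots$ converging to $T$.

We choose inductively compact neighborhoods $N_n$ of $y(t_n)$ of diameter at most $1$, and continuous controls $v_n$ with compact support in $(t_n,t_{n+1})$, with the following property. Every solution of \eqref{eq:lift} with control $v_n$ which lies in $N_{n+1}$ at time $t_{n+1}$ is defined on $[t_n,t_{n+1}]$, lies in $N_n$ at time $t_n$, and projects to within $2^{-n}$ of $x$ on that interval. Given $N_n$, this is achieved by taking $v_n$ weak-$*$ close to $u|_{[t_n,t_{n+1}]}$ and $N_{n+1}$ small, by Lemma \ref{lem:cont} with time reversed.

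Let $v:=\sum v_n$. Flowing the sets $N_n$ back to time $0$ with control $v$ gives a decreasing sequence of nonempty compact sets. A common point is the initial value of a solution $\widetilde y$ on $[0,T)$ with $\widetilde y(t_n)\in N_n$ for all $n$. Thus $\widetilde y(t_n)$ leaves every compact set, whereas $p\widetilde y(t)\to x(T)$ as $t\to T$.

Now substitute $t=T(1-(1-\sigma)^2)$. The coefficient $v$ becomes $2T(1-\sigma)v(t)$, which extends continuously by zero to $\sigma=1$. We obtain a $B$-path on $[0,1]$ whose lift through $\widetilde y(0)$ does not extend to $[0,1]$. So $h$ is not complete.

b) Every $B$-path over $\gamma$ can be written as $\sum u_i(t)e_i(\gamma(t))$ with $u$ continuous, and its lifts are the solutions of \eqref{eq:lift} starting over $\gamma(0)$. After subdividing the path and rescaling time, we may assume that $u\in\cU$. Suppose that a lift $y$ has maximal domain $[0,T)$. Choose $s<T$ and $j$ with $\gamma([s,T])\subset P_j$, and define $u'\in\cU$ by
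\begin{equation}\label{eq:shift}
u'(t):=u(s+t)\ \text{ for }t\leqslant T-s,\qquad u'(t):=0\ \text{ otherwise}.
\end{equation}
Then $(y(s),u')\in\Lambda(P_j,\{y(s)\})$. Hence $y$ extends to time $T$, a contradiction.
\end{proof}

For $h\in\cO(P,Z)$, denote by $R(h,P,Z)\subset p^{-1}(P)$ the union of the images of the solutions of \eqref{eq:lift} with data in $\Lambda(P,Z)$. It is compact by Lemma \ref{lem:cont}. Items b) and c) below say that $h$ may be altered freely far away from $Z$, or else inside $Z$.

\begin{lemma}\label{lem:O}
Let $P\subset M$ and $Z\subset\Sigma$ be compact.
\begin{enumerate}[a)]
\item $\cO(P,Z)$ is open. If $P$ is the intersection of a decreasing sequence of compact sets $P_n$, then $\cO(P,Z)=\bigcup_n\cO(P_n,Z)$.
\item If $h\in\cO(P,Z)$ and $h'=h$ on $R(h,P,Z)$, then $h'\in\cO(P,Z)$.
\item If $h\in\cO(P,Z)$ and $h'=h$ on $p^{-1}(P)\setminus Z$, then $h'\in\cO(P,Z)$.
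\item If $P$ is tame, then $\cO(P,Z)$ is dense.
\end{enumerate}
\end{lemma}
\begin{proof}
Both claims in a) follow from Lemma \ref{lem:cont}, since $\Lambda(P,Z)$ is compact and is the decreasing intersection of the compact sets $\Lambda(P_n,Z)$. In b), the relevant solutions for $h$ are also solutions for $h'$.

For c), let $(z,u)\in\Lambda(P,Z)$, and suppose that the solution $y$ for $h'$ has maximal domain $[0,T)$. It starts in $Z$ and eventually leaves $Z$ for good, so there is a last time $s<T$ with $y(s)\in Z$. On $[s,T)$ it is a solution for $h$. With $u'$ as in \eqref{eq:shift} we have $(y(s),u')\in\Lambda(P,Z)$. Hence $y([s,T))$ lies in the compact set $R(h,P,Z)$, a contradiction.

For d), let $h_0$ be any connection, and let $\chi\in C_c^\infty(\Sigma)$ equal $1$ on $Z$. Pick $h_1\in\cO(P,\supp\chi)$. By c),
\[
\chi h_0+(1-\chi)h_1\in\cO(P,\supp\chi)\subset\cO(P,Z).
\]
These connections converge to $h_0$ as the interiors of the sets $\{\chi=1\}$ exhaust $\Sigma$.
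\end{proof}

\begin{proposition}\label{pro:baire}
An extension is a fibration if and only if there is a countable sufficient family of tame compact sets. In that case the complete connections form a dense $G_\delta$ in $\Conn(\fE)$.
\end{proposition}
\begin{proof}
For a fibration, every compact set is tame by Lemma \ref{lem:complete} a). Conversely, let $(P_j)$ be a family as in the statement, and let $(Z_n)$ be compact sets whose interiors increase to $\Sigma$. By Lemma \ref{lem:complete}, the set of complete connections is $\bigcap_{j,n}\cO(P_j,Z_n)$. Each of these sets is open and dense by Lemma \ref{lem:O}, so Baire's theorem applies.
\end{proof}

\begin{corollary}\label{cor:local}
An extension which is a fibration over each member of an open cover of $M$ is a fibration.
\end{corollary}
\begin{proof}
Let $h$ be a complete connection over an open set $U$, and let $P\subset U$ be compact. Some global connection agrees with $h$ over $P$, so $P$ is tame by Lemma \ref{lem:complete} a) applied over $U$. The interiors of countably many such sets cover $M$.
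\end{proof}

The product connection on $TU\times A_x$ is complete. Corollary \ref{cor:local} thus recovers the existence statements of \cite{dH,Fr}: locally trivial submersions by Lie algebroids are fibrations.

\section{Completeness and leaves}\label{sec:leaves}

By Lemma \ref{lem:O} a), a connection which works for $Z$ over a compact piece of a leaf also works over nearby leaves. How near they must be depends on $Z$, and the connections obtained from different leaves conflict where they overlap. We resolve the conflicts with a second set of connections, placed further out in $\Sigma$. The order of the choices matters: the second set is chosen \emph{before} the first is glued together.

\begin{proposition}[Slicing]\label{pro:slicing}
Let $P\subset M$ be compact, and let $\tau:P\to\R^d$ be a continuous map which is constant along every solution of \eqref{eq:base} lying in $P$. If every fibre of $\tau$ is tame, then $P$ is tame.
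\end{proposition}
\begin{proof}
It suffices to treat $d=1$. Indeed, for $d>1$ the fibres of the first component of $\tau$ are tame by induction, using the remaining components.

For a closed set $I\subset\R$, write $P_I:=\tau^{-1}(I)$. Fix a compact set $Z\subset\Sigma$. By the hypothesis on $\tau$, a connection lies in $\cO(P,Z)$ as soon as it lies in $\cO(P_I,Z)$ for a collection of closed intervals $I$ covering $\tau(P)$.

\vspace{0.1cm}

\noindent\emph{Step One: the inner connections.} For every $t\in\R$ the set $\cO(P_{\{t\}},Z)$ is nonempty. By Lemma \ref{lem:O} a), so is $\cO(P_I,Z)$ for some closed interval $I$ containing $t$ in its interior. By compactness, we find $t_0<\dots<t_n$ with $\tau(P)\subset[t_0,t_n]$, and connections
\[
h_i\in\cO(P_{[t_{i-1},t_i]},Z),\qquad 1\leqslant i\leqslant n.
\]
Choose $\chi\in C_c^\infty(\Sigma)$ equal to $1$ on $Z$ and on each of the compact sets $R(h_i,P_{[t_{i-1},t_i]},Z)$. Put $Z':=\supp\chi$.

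\vspace{0.1cm}

\noindent\emph{Step Two: the outer connections.} The fibres $P_{\{t_i\}}$ are tame, so there are connections $h_i'\in\cO(P_{\{t_i\}},Z')$ for $0\leqslant i\leqslant n$. By Lemma \ref{lem:O} a), there is $\delta>0$ such that the intervals $J_i:=[t_i-\delta,t_i+\delta]$ are pairwise disjoint and
\[
h_i'\in\cO(P_{J_i},Z').
\]

\noindent\emph{Step Three: gluing.} Put $I_i:=[t_{i-1}+\delta,t_i-\delta]$. The compact sets $P_{I_i}$ are pairwise disjoint, so a partition of unity on $M$ gives a connection $h^{\mathrm{in}}$ which equals $h_i$ over each $P_{I_i}$. Likewise there is a connection $h^{\mathrm{out}}$ which equals $h_i'$ over each $P_{J_i}$. Set
\[
h:=\chi\,h^{\mathrm{in}}+(1-\chi)\,h^{\mathrm{out}}.
\]
On $R(h_i,P_{I_i},Z)$ we have $h=h_i$, so $h\in\cO(P_{I_i},Z)$ by Lemma \ref{lem:O} b). On $p^{-1}(P_{J_i})\setminus Z'$ we have $h=h_i'$, so $h\in\cO(P_{J_i},Z')\subset\cO(P_{J_i},Z)$ by Lemma \ref{lem:O} c). The intervals $I_i$ and $J_i$ cover $\tau(P)$, and therefore $h\in\cO(P,Z)$.
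\end{proof}

\begin{theorem}[Completeness is leafwise]\label{thm:leaves}
An extension $\fE$ of $B$ is a fibration if and only if $\fE_L$ is a fibration for every leaf $L$ of $B$.
\end{theorem}
\begin{proof}
The condition is necessary because fibrations pull back. Assume that it holds, and let $M_r\subset M$ be the set where $\varrho_B$ has rank $r$.

Around a point of $M_r$ choose a splitting chart $W\simeq\R^r\times\R^d$, with $B|_W\simeq T\R^r\times B'$. Let $S\subset\R^d$ be the closed set where the anchor of $B'$ vanishes. Then $M_r\cap W=\R^r\times S$, and for $w\in S$ the plaque $\R^r\times\{w\}$ is an open subset of a leaf. It is also a closed submanifold of $W$ to which all the $Y_i$ are tangent. So a solution of \eqref{eq:base} in $W$ which meets this plaque is contained in it.

Let $D^r$ and $D^d$ be the closed unit balls, and put
\[
P:=D^r\times(S\cap D^d),\qquad P^\circ:=\operatorname{int}D^r\times(S\cap\operatorname{int}D^d).
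\]
For $w\in S\cap D^d$, the hypothesis gives a complete connection over the plaque $\R^r\times\{w\}$. The preimage of the plaque is a closed submanifold of $p^{-1}(W)$, so some connection for $\fE$ agrees with this one over $D^r\times\{w\}$. By Lemma \ref{lem:complete} a) applied over the plaque, $D^r\times\{w\}$ is tame. Proposition \ref{pro:slicing}, with $\tau$ the projection to $\R^d$, now shows that $P$ is tame.

The sets $P^\circ$ are open in $M_r$, so countably many of them cover $M_r$. Take such a cover for each $r$. If a solution of \eqref{eq:base} lies in $P^\circ$ at time $T$, then for all nearby times it lies in the same plaque, and hence in $P$. The corresponding sets $P$ thus form a countable sufficient family, and Proposition \ref{pro:baire} applies.
\end{proof}

\begin{corollary}\label{cor:lines}
Let $B'$ be a Lie algebroid on $N$, and let $\fE$ be an extension of $T\R\times B'$. Suppose that, for each $x\in N$, the pullback of $\fE$ along the path $s\mapsto(\bd_s|_s,0_x)$ is locally trivial. Then $\fE\simeq T\R\times\fE_0$.
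\end{corollary}
\begin{proof}
Pull $\fE$ back to the subalgebroid $T\R\times0_N$, whose leaves are the lines $\R\times\{x\}$. Over each leaf this is a fibration by Corollary \ref{cor:local}. By Theorem \ref{thm:leaves} it has a complete connection $h$. Then $h(\bd_s)$ is a complete lift of $\bd_s$, and Lemma \ref{lem:flow} applies.
\end{proof}

\section{Curves and local triviality}\label{sec:curves}

We begin with a homotopy invariance statement. In \cite[Proposition 1]{Fr} it is obtained under the assumption that $\fS$ has a complete connection. Here only the tracks of the homotopy matter.

\begin{corollary}[Homotopy invariance]\label{cor:homotopy}
Let $\fS$ be a submersion by Lie algebroids on $M$, and let $f:\R\times N\to M$ be smooth. If $\fS$ is trivial along each curve $f(\cdot,x)$, then $f^!\fS\simeq T\R\times f_0^!\fS$. In particular, $f_0^!\fS\simeq f_1^!\fS$ over $\id_N$.
\end{corollary}
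\begin{proof}
Apply Corollary \ref{cor:lines} to $f^!\fS$, with $B'=TN$.
\end{proof}

We recall Sussmann's {\bf orbit theorem} \cite[Sections 4 and 5]{Su}. Let $\cF$ be a family of locally defined vector fields on $M$. We may assume that it contains the zero vector field. The orbit $O$ of a point is the set of points reached from it by composing local flows of members of $\cF$. It is a connected, injectively immersed submanifold, on which these flows restrict to smooth local flows. Moreover, for every $x\in O$ there are $x_0\in O$, local flows $\varphi^1,\dots,\varphi^k$ of members of $\cF$, and $t^0\in\R^k$, such that the map
\[
t\longmapsto\varphi^k_{t_k}\circ\dots\circ\varphi^1_{t_1}(x_0)\in O
\]
is defined near $t^0$, sends $t^0$ to $x$, and is a submersion at $t^0$.

\begin{theorem}\label{thm:curves}
Let $\cF$ be a transitive family of vector fields on $M$. For a submersion by Lie algebroids $\fS$ on $M$, the following are equivalent:
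\begin{enumerate}[i)]
\item $\fS$ is trivial along every integral curve of $\cF$;
\item $\fS$ is locally trivial;
\item $\fS$ has a complete Ehresmann connection;
\item the complete Ehresmann connections form a dense $G_\delta$ in $\Conn(\fS)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have ii) $\Rightarrow$ iii) by Corollary \ref{cor:local}, iii) $\Leftrightarrow$ iv) by Proposition \ref{pro:baire}, and iii) $\Rightarrow$ i) by Lemma \ref{lem:flow}.

\noindent{\bf i) $\Rightarrow$ ii)} Fix $x\in M$. The only orbit of $\cF$ is $M$. Choose $x_0$, $\varphi^1,\dots,\varphi^k$ and $t^0$ as in the orbit theorem. On a small open neighborhood $N$ of $t^0$ we have maps
\[
F_j:N\to M,\qquad F_j(t):=\varphi^j_{t_j}\circ\dots\circ\varphi^1_{t_1}(x_0),\qquad 0\leqslant j\leqslant k.
\]
Here $F_0$ is constant, and $F_k$ is a submersion at $t^0$ with $F_k(t^0)=x$.

Let $\lambda:\R\to[0,1]$ be smooth, with $\lambda(0)=0$ and $\lambda(1)=1$. The map
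\[
f:\R\times N\to M,\qquad f(s,t):=\varphi^j_{\lambda(s)t_j}\big(F_{j-1}(t)\big),
\]
satisfies $f_0=F_{j-1}$ and $f_1=F_j$. Each curve $f(\cdot,t)$ factors smoothly through an integral curve of $\cF$. Since local triviality is preserved by pullbacks, $\fS$ is trivial along it. Corollary \ref{cor:homotopy} gives $F_{j-1}^!\fS\simeq F_j^!\fS$ for every $j$, so
\[
F_k^!\fS\simeq F_0^!\fS=TN\times A_{x_0}.
\]
Finally, $F_k$ has a section $\sigma:U\to N$ over a neighborhood $U$ of $x$. Pulling back by $\sigma$, we obtain $\fS|_U\simeq TU\times A_{x_0}$, and in particular $A_{x_0}\simeq A_x$.
\end{proof}

The next example shows that transitivity is necessary, already for ordinary submersions. It completes the proof of Theorem A.

\begin{example}\label{ex:sharp}
Let $M$ be connected, and let $O\neq M$ be an orbit of $\cF$. Choose a smooth function $g:O\to\R$ which is proper for the manifold topology of $O$. Its graph is then closed in $M\times\R$. Let $\Sigma$ be the complement of the graph, let $p:\Sigma\to M$ be the projection, and let $A=T\Sigma$.

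The fibres over $O$ are disconnected and the others are connected, so $(A,p)$ is not locally trivial. An integral curve $c:J\to M$ of $\cF$ either misses $O$, or is a smooth curve in $O$. In the first case $c^*\Sigma=J\times\R$. In the second, $(s,r)\mapsto(s,r-g(c(s)))$ identifies $c^*\Sigma$ with $J\times(\R\setminus\{0\})$. So $(A,p)$ is trivial along every integral curve of $\cF$.
\end{example}

Call $x\in M$ a {\bf bifurcation point} of $\fS$ if $\fS$ is trivial over no neighborhood of $x$.

\begin{corollary}\label{cor:bif}
Let $\fS$ be a submersion by Lie algebroids on an open subset of $\R^n$. Its set of bifurcation points is the closure of the set of bifurcation points of its restrictions to the lines parallel to the coordinate axes.
\end{corollary}
\begin{proof}
The first set is closed and contains the second. On any ball which misses the second set, apply Theorem \ref{thm:curves} to the coordinate vector fields.
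\end{proof}

By Theorem \ref{thm:curves}, the local system, the spectral sequence and the localization theorem of \cite[Sections 4 and 5]{Fr} all require only triviality along the integral curves of one transitive family.

\section{Isotropy}\label{sec:isotropy}

Together with Theorem \ref{thm:leaves}, the following result proves Theorem B. The isomorphism in its last item is understood to cover an isomorphism $B|_U\simeq TU\times\g_x$ over $\id_U$.

\begin{theorem}\label{thm:isotropy}
For an extension $\fE$ of $B$, the following are equivalent:
\begin{enumerate}[a)]
\item $\fE$ is a fibration;
\item $\fE$ is path-trivial, and every leaf contains a point $x$ for which $\fE_x$ is a fibration;
\item for every $x\in M$, $\fE_x$ is a fibration, and $\fE$ is isomorphic to $TU\times\fE_x$ over a neighborhood $U$ of $x$ in its leaf.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf a) $\Rightarrow$ b)} This was seen in Section \ref{sec:ext}.

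\noindent{\bf b) $\Rightarrow$ c)} By the splitting theorem, any $x\in M$ has a neighborhood $U\simeq\R^r$ in its leaf with $B|_U\simeq T\R^r\times\g_x$. Each line parallel to a coordinate axis of $\R^r$ defines a smooth $B$-path with zero $\g_x$-component. Its base curve is immersed, so short pieces of this path extend to sections of $B$, and are integral paths. Hence the pullback of $\fE$ along each of these lines is locally trivial.

Applying Corollary \ref{cor:lines} to the $r$ factors $T\R$ in turn, we get $\fE|_U\simeq TU\times\fE_x$. In particular, the isomorphism type of $\fE_x$ is locally constant along each leaf. As leaves are connected, every $\fE_x$ is a fibration.

\noindent{\bf c) $\Rightarrow$ a)} Each $TU\times\fE_x$ is a fibration. So each $\fE_L$ is a fibration by Corollary \ref{cor:local}, and Theorem \ref{thm:leaves} applies.
\end{proof}

The condition on $\fE_x$ cannot be omitted from c). If $B=\R$ over a point, the product condition is vacuous, while the action algebroid of an incomplete vector field is not a fibration. That example is not path-trivial, however, and for path-trivial extensions we have the following result, which gives Theorem C.

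\begin{theorem}\label{thm:stable}
Let $\fE$ be a path-trivial extension of $B$.
\begin{enumerate}[a)]
\item If $\fE$ is clean, then it is a fibration.
\item If $k\geqslant\dim\g_x$ for all $x\in M$, then $\fE^{(k)}$ is a fibration.
\item If $\ker\Pi$ has zero anchor, then $\fE$ is a fibration.
\end{enumerate}
\end{theorem}
\begin{proof}
The constant paths in $\g_x$ are integral paths for $B$, so each $\fE_x$ is path-trivial. It is clean if $\fE$ is. Also, $\fE^{(k)}$ is path-trivial and $(\fE^{(k)})_x=(\fE_x)^{(k)}$. By Theorem \ref{thm:isotropy}, we may therefore assume in a) and b) that $M$ is a point and that $B=\g$ is a Lie algebra.

a) Fix a complete Riemannian metric on $\Sigma$ and a basis $(e_i)$ of $\g$. By cleanness, each $y\in\Sigma$ admits a connection $h$ for which all the $X_i^h$ vanish at $y$, and hence have norm at most $1$ near $y$. This bound is preserved by convex combinations. A partition of unity thus gives a connection with $|X_i^h|\leqslant1$ everywhere, and such a connection is complete.

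b) If $\fE^{(k)}$ is a fibration, so is $\fE^{(k+1)}$. We may thus take $k=\dim\g$. Let $G$ be a connected Lie group with Lie algebra $\g$. Its left Maurer--Cartan form is a morphism of Lie algebroids $\theta:TG\to\g$. Denote by $\xi^G$ the left-invariant vector field with $\theta(\xi^G)=\xi$.

The pullback $\theta^!\fE$ is a submersion by Lie algebroids on $G$, with total space $G\times\Sigma$. Its pullback along an integral curve of $\xi^G$ is the pullback of $\fE$ along the constant path $\xi$, which is locally trivial. The fields $\xi^G$ form a transitive family, so $\theta^!\fE$ has a complete connection by Theorem \ref{thm:curves}. This connection amounts to a smooth family $(h^g)_{g\in G}$ of connections for $\fE$. The formula
\[
H_{(y,g)}(\xi):=\big(h^g_y(\xi),\,\xi^G(g)\big)
\]
defines a connection for the extension $\Pi\circ\pr_1:A\times TG\to\g$. It is complete. Indeed, every continuous path in $\g$ has the form $\theta(\dot g)$ for a curve $g$ in $G$ with any given initial point, and that curve lifts to $G\times\Sigma$.

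It remains to replace $G$ by $\R^k$. Let $U\subset G$ be an open neighborhood of the identity which is diffeomorphic to $\R^k$. Choose a neighborhood $V$ of the identity and a basis $(e_i)$ of $\g$, both so small that every solution of
\[
\dot g=\textstyle\sum_iu_i(t)\,e_i^G(g),\qquad u\in\cU,\quad g(0)\in V,
\]
stays in $U$ on $[0,1]$. We use this basis in Section \ref{sec:generic} for the extension $\fE^{(k)}$.

Given a compact set $Z\subset\Sigma\times\R^k$, choose a diffeomorphism $\R^k\simeq U$ which takes the projection of $Z$ into $V$. It transports $H|_{\Sigma\times U}$ to a connection for $\fE^{(k)}$. By Lemma \ref{lem:complete} a) for $H$, and by the choice of $V$, this connection lies in $\cO(M,Z)$. So the point $M$ is tame, and $\fE^{(k)}$ is a fibration by Proposition \ref{pro:baire}.

c) By b), some $\fE^{(k)}$ has a complete connection $H$. Let $h$ be any connection for $\fE$. The $A$-component of $H$ differs from $h$ by elements of $\ker\Pi$, which have zero anchor. So $H$-lifts of $B$-paths project to $h$-lifts, and $h$ is complete.
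\end{proof}

\begin{remark}
When $B$ is a Lie algebra and $\ker\Pi=0$, item c) is the classical fact, due to Palais \cite{Pa}, that an infinitesimal action by complete vector fields can be integrated along all paths. In b), the factor $\R^k$ serves only to carry the parameter $g$ of the family $h^g$. If it could always be dispensed with, then fibrations would be exactly the path-trivial extensions. This is left open here.
\end{remark}

\end{document}
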